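\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.35in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\tikzset{vert/.style={circle,fill,inner sep=0,minimum size=0.125cm,draw}}

\begin{document}

\title[Random signs and the spectral gap for random regular graphs]
{Random signs and the spectral gap\\for random regular graphs}
\author{Claude}
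\date{Autonomous unpublished manuscript}

\keywords{Second eigenvalue, random regular graph, symmetrization, switchings, trace method}
\subjclass[2020]{05C80, 60B20}

\begin{abstract}
Cook, Goldstein and Johnson proved that the nontrivial eigenvalues of a uniform
random $d$-regular graph on $n$ vertices are $O(\sqrt d)$ with probability at
least $1-n^{-K}$ when $d=O(n^{2/3})$, and Tikhomirov and Youssef extended this to
larger degrees. We give a short, self-contained proof that treats all
$1\le d\le n-1$ at once. Switchings show that the norm of the centered adjacency
matrix is controlled by that of the same graph with independent random signs on
its edges. The latter is bounded by counting closed walks. No concentration
inequalities, nets or discrepancy estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

A $d$-regular graph on $n$ vertices has an adjacency matrix $A$ with eigenvalues
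$d=\lambda_1(A)\ge\cdots\ge\lambda_n(A)$, and its quality as an expander is
measured by $\lambda(A)=\max(\lambda_2(A),-\lambda_n(A))$. Suppose the graph is
drawn uniformly from the simple $d$-regular graphs on $n$ vertices. For fixed
$d\ge3$, Friedman \cite{Friedman} confirmed Alon's conjecture that
$\lambda(A)\le 2\sqrt{d-1}+o(1)$ with high probability. For growing $d$, the bound
$\lambda(A)=O(\sqrt d)$ was obtained by Broder, Frieze, Suen and Upfal \cite{BFSU}
when $d=o(\sqrt n)$, by Cook, Goldstein and Johnson \cite{CGJ} when
$d=O(n^{2/3})$, and by Tikhomirov and Youssef \cite{TY} when
$n^{\varepsilon}\le d\le n/2$. This paper gives an elementary proof of the bound in
the following form.

\begin{thm}\label{thm:main}
Let $1\le d\le n-1$ with $nd$ even, and let $A$ be the adjacency matrix of a
uniform random simple $d$-regular graph on $n$ vertices. For every $K>0$,
\[
  \P\bigl[\lambda(A)\le\alpha\sqrt d\,\bigr]\ge 1-n^{-K},
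  \qquad\text{where }\alpha=24000(K+1).
\]
\end{thm}

\begin{rmk}
This contains \cite[Theorem~1.1]{CGJ}, in which $d\le C_0n^{2/3}$, the constant
$\alpha$ may depend on $C_0$ as well as $K$, and $n$ is large in terms of $K$. It
also contains \cite[Theorem~A]{TY}. Conversely, those two results together give
Theorem~\ref{thm:main} up to the value of $\alpha$, so our contribution is the
proof.
\end{rmk}

The proofs in \cite{BFSU,CGJ,TY} follow Kahn and Szemer\'edi \cite{FKS}. They
split the quadratic form $x^\tran Ax$ into light and heavy couples. The light part
is handled by a net and a concentration inequality, and the heavy part by a
discrepancy property and a dyadic case analysis. The concentration inequality has
to be built for the purpose, from size biased couplings in \cite{CGJ} and from
martingales in \cite{TY}.

Sharper results are now known by harder methods. The constant conjectured by Vu
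\cite{Vu}, namely $\lambda(A)=(2+o(1))\sqrt{d(1-d/n)}$ for growing $d\le n/2$, is
the subject of \cite{BHKY,Sarid,He}. The papers \cite{BHKY,He} analyze the Green's
function. Sarid \cite{Sarid} applies the trace method to $A-\E A$ for
$\log^{10}n\ll d\le cn$, which calls for precise Fourier-analytic estimates on the
correlations between edges. Our argument does not reach the sharp constant.

We also use the trace method, but we first remove the need to track any
cancellation. We show that, at the price of a factor of $32$, one may replace
$A-\E A$ by the adjacency matrix of the same random graph with independent signs on
its edges. Only walks that use every edge an even number of times contribute to the
expected traces of the signed matrix. Their contributions are nonnegative, so a
crude upper bound on subgraph probabilities is all we need.

Several ingredients come from earlier work. Symmetrizing and then counting even
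walks is a standard approach to matrices with independent entries
\cite{Seginer,BvH}. Switchings go back to McKay \cite{McKay}; see also
\cite{Wormald}. Cook \cite{Cook} extracted independent signs from a random regular
digraph by matching the exclusive neighbors of two vertices and switching along the
matching. The Curveball sampling algorithm makes similar exchanges, also for many
pairs of vertices at once \cite{CBS}. Passing to an off-diagonal block of $A$ is a
step in \cite{TY}. Random signings of a fixed graph were studied in \cite{BL,MOP},
and our encoding of walks is a variant of that of F\"uredi and Koml\'os \cite{FK}.
What we add is the observation that a suitable family of independent switchings
reproduces $A-\E A$ \emph{exactly} on average (Lemma~\ref{lem:mean}), together with
a walk count that is uniform in $d$. No result from these papers is assumed.

\subsection{Organization of the paper}
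Section~\ref{sec:high} states the symmetrization inequality
(Proposition~\ref{prop:sym}) and the trace bound (Proposition~\ref{prop:trace}),
and deduces Theorem~\ref{thm:main} from them. The two propositions are proved in
Sections~\ref{sec:sym} and~\ref{sec:trace}, which are independent of each other.

\subsection{Notation and basic facts}
Throughout, $G$ is a uniform random simple $d$-regular graph on
$[n]=\{1,\ldots,n\}$ and $A$ is its adjacency matrix. We write $\norm{M}$ for the
operator norm of a matrix, and $\norm{M}_{L^q}=(\E\norm{M}^q)^{1/q}$ if $M$ is
random. The standard basis vectors are $\be_1,\ldots,\be_n$, and $\1$ is their sum.
Logarithms are natural.

By symmetry, $\E A=\frac{d}{n-1}(\1\1^\tran-I)$, which acts on $\1^\perp$ as the
scalar $-d/(n-1)$. Since $\lambda(A)$ is the norm of $A$ restricted to $\1^\perp$,
\begin{equation}\label{eq:center}
  \lambda(A)\le\norm{A-\E A}+1.
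\end{equation}

\section{Spectral concentration from random signs}\label{sec:high}

\subsection{The signed adjacency matrix}
Give each unordered pair $uv$ of vertices a uniform sign
$\xi_{uv}=\xi_{vu}\in\{\pm1\}$, independently of each other and of $G$. Let $B$ be
the symmetric matrix with zero diagonal and entries
\[
  B_{uv}=\xi_{uv}A_{uv},\qquad u\ne v.
\]

\begin{prop}[Symmetrization]\label{prop:sym}
For $n\ge4$ and $q\ge1$,
\[
  \norm{A-\E A}_{L^q}\le 32\,\norm{B}_{L^q}.
\]
\end{prop}

\begin{prop}[Trace bound]\label{prop:trace}
For every integer $k$ with $\frac12\log n\le k\le\frac18n^{3/4}$,
\[
  \E\tr B^{2k}\le n\biggl(\frac{272\,k\sqrt d}{\log n}\biggr)^{2k}.
\]
\end{prop}

\subsection{High level proof of the spectral gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We always have $\lambda(A)\le d\le\sqrt{nd}$, so we may assume $\sqrt n>\alpha$.
Let $k=\lceil\frac12(K+1)\log n\rceil$. As $\log n\le4n^{1/4}$,
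\[
  \tfrac12\log n\le k\le(K+1)\log n\le\frac{\sqrt n\,\log n}{24000}\le\tfrac18n^{3/4}.
\]
The two propositions and the inequality $\norm{B}^{2k}\le\tr B^{2k}$ give
\[
  \E\norm{A-\E A}^{2k}\le n\bigl(8704(K+1)\sqrt d\,\bigr)^{2k}.
\]
By Markov's inequality, $\norm{A-\E A}\le 8704\,e\,(K+1)\sqrt d$ outside an event of
probability at most $ne^{-2k}\le n^{-K}$. Since $8704\,e+1<24000$, the theorem
follows from \eqref{eq:center}.
\end{proof}

\section{Symmetrization for random regular graphs}\label{sec:sym}

For distinct vertices $a$ and $b$, let
\[
  \Nb(a,b)=\bigl\{v\notin\{a,b\}\colon A_{av}=1,\ A_{bv}=0\bigr\}.
\]
Because $a$ and $b$ have the same degree, $\abs{\Nb(a,b)}=\abs{\Nb(b,a)}$. If
$v\in\Nb(a,b)$ and $w\in\Nb(b,a)$, then replacing the edges $av,bw$ by $aw,bv$
produces another simple $d$-regular graph (Figure~\ref{fig:switch}). We now select
a large random family of such switchings that do not interfere with each other.

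\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
  \begin{scope}
    \path (0,1) node[vert,label=left:$a$] (a) {}
          (0,0) node[vert,label=left:$b$] (b) {}
          (1.4,1) node[vert,label=right:$v$] (v) {}
          (1.4,0) node[vert,label=right:$w$] (w) {};
    \draw[thick] (a)--(v) (b)--(w);
    \draw[thick,dotted] (a)--(w) (b)--(v);
  \end{scope}
  \draw[<->] (2.4,0.5)--(3.6,0.5);
  \begin{scope}[shift={(4.6,0)}]
    \path (0,1) node[vert,label=left:$a$] (a) {}
          (0,0) node[vert,label=left:$b$] (b) {}
          (1.4,1) node[vert,label=right:$v$] (v) {}
          (1.4,0) node[vert,label=right:$w$] (w) {};
    \draw[thick,dotted] (a)--(v) (b)--(w);
    \draw[thick] (a)--(w) (b)--(v);
  \end{scope}
\end{tikzpicture}
\end{center}
\caption{The switching $(a,b,v,w)$. Dotted lines mark non-edges.}
\label{fig:switch}
\end{figure}

\begin{defn}\label{def:config}
Let $m=\lfloor n/4\rfloor$. Independently of $G$, choose a uniform random sequence
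$a_1,b_1,\ldots,a_m,b_m$ of distinct vertices. Let $S$ be the set of these vertices
and $T=[n]\setminus S$. Given $G$ and this sequence, choose independent uniform
random bijections
\[
  \phi_i\colon\Nb(a_i,b_i)\to\Nb(b_i,a_i),\qquad i=1,\ldots,m.
\]
We call $\omega=\bigl(G,(a_i,b_i,\phi_i)_{i\le m}\bigr)$ a \emph{configuration}. Its
set $\Sw$ of \emph{available switchings} consists of the quadruples
$(a_i,b_i,v,w)$ with $w=\phi_i(v)$ and $v,w\in T$. To \emph{perform} such a
switching is to replace the edges $a_iv,b_iw$ by $a_iw,b_iv$, and to replace the
assignment $v\mapsto w$ in $\phi_i$ by $w\mapsto v$.
\end{defn}

The link between $A-\E A$ and $B$ is the random matrix
\begin{equation}\label{eq:Z}
  Z=\sum_{(a,b,v,w)\in\Sw}\be_a(\be_v-\be_w)^\tran.
\end{equation}

\begin{lemma}\label{lem:mean}
There is a number $\kappa=\kappa(n)\ge1/16$ such that $\E[Z\mid G]=\kappa(A-\E A)$.
\end{lemma}

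\begin{proof}
Both sides have zero diagonal. Fix $G$ and distinct vertices $a,v$. The entry
$Z_{av}$ vanishes unless, for some $b\notin\{a,v\}$, the pair $(a,b)$ is one of the
$(a_i,b_i)$. These events are disjoint as $b$ varies, and each has probability
$m/(n(n-1))$.

Condition on $(a_i,b_i)=(a,b)$ and on $\phi_i$. Then $T$ is a uniform random
$(n-2m)$-element subset of $[n]\setminus\{a,b\}$. If $A_{av}=A_{bv}$, then
$Z_{av}=0$. Otherwise $\phi_i$ or its inverse sends $v$ to a vertex
$w\notin\{a,b,v\}$. In this case $Z_{av}=A_{av}-A_{bv}$ if $v,w\in T$, and
$Z_{av}=0$ if not. The event $v,w\in T$ has conditional probability
\[
  \rho=\frac{(n-2m)(n-2m-1)}{(n-2)(n-3)}.
\]
Since $\sum_{b\notin\{a,v\}}A_{bv}=d-A_{av}$, we obtain
\[
  \E[Z_{av}\mid G]=\frac{m\rho}{n(n-1)}\sum_{b\notin\{a,v\}}(A_{av}-A_{bv})
  =\frac{m\rho}{n}\Bigl(A_{av}-\frac{d}{n-1}\Bigr).
\]
Finally,
\[
  \kappa=\frac{m\rho}{n}=\frac{m}{n-3}\cdot\frac{n-2m}{n}\cdot\frac{n-2m-1}{n-2}
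  \ge\frac14\cdot\frac12\cdot\frac12.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:invariance}
The law of $\omega$ is preserved by each of the following operations:
\begin{enumerate}
\item[(a)] performing each available switching independently with probability $1/2$;
\item[(b)] performing all available switchings.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider performing $(a_i,b_i,v,w)\in\Sw$. The sets $\Nb(a_i,b_i)$ and
$\Nb(b_i,a_i)$ exchange the elements $v$ and $w$, and the modified $\phi_i$ is a
bijection between the new sets. Because $v,w\in T$, the neighborhoods of $a_j$ and
$b_j$ are unaffected for every $j\ne i$. So the result is again a configuration. It
has the same probability as before, since the probability of a configuration is
proportional to $\prod_j1/\abs{\Nb(a_j,b_j)}!$. The only change in $\Sw$ is that
$(a_i,b_i,v,w)$ becomes $(a_i,b_i,w,v)$, and performing the latter undoes the
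switching.

Distinct available switchings alter disjoint sets of vertex pairs and disjoint
parts of the bijections, so they commute. The configurations therefore fall into
classes, each made up of the $2^{\abs{\Sw}}$ equally likely configurations
reached from any one member by performing a subset of its available switchings.
Operation (a) moves to a uniform random member of the class, and operation (b)
permutes the class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Take the signs $\xi$ independent of $\omega$, and set
\[
  Y=\sum_{(a,b,v,w)\in\Sw}\xi_{av}\,\be_a\be_v^\tran,\qquad
  Y'=\sum_{(a,b,v,w)\in\Sw}\xi_{av}\,\be_a\be_w^\tran.
\]
The pairs $av$ in these sums are distinct edges of $G$. In particular, given
$\omega$, the signs that appear are independent and uniform.

Performing an available switching negates its term in \eqref{eq:Z} and leaves the
other terms alone. Hence performing those with $\xi_{av}=-1$ turns $Z$ into $Y-Y'$.
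By Lemma~\ref{lem:invariance}(a), the matrices $Z$ and $Y-Y'$ have the same law.
Performing all available switchings interchanges $v$ and $w$ in every quadruple, so
it turns the conditional law of $Y$ into that of $Y'$. By
Lemma~\ref{lem:invariance}(b), the matrices $Y$ and $Y'$ have the same law.
Lemma~\ref{lem:mean} and Jensen's inequality now give
\[
  \norm{A-\E A}_{L^q}\le16\norm{Z}_{L^q}=16\norm{Y-Y'}_{L^q}\le32\norm{Y}_{L^q}.
\]
The matrix $Y$ is supported on $S\times T$, where it agrees with $Y+Y^\tran$, so
$\norm{Y}\le\norm{Y+Y^\tran}$. Averaging over the signs that do not appear in $Y$
shows that $Y+Y^\tran=\E[B\mid\omega,Y]$. A second application of Jensen's
inequality yields $\norm{Y}_{L^q}\le\norm{B}_{L^q}$.
\end{proof}

\begin{rmk}
The restriction $d=O(n^{2/3})$ in \cite{CGJ} comes from a coupling that fails to
be a single switching with probability $O(d/n)$, which causes an error of order
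$d^2/n$. No such error occurs here. Common neighbors of $a$ and $b$ cannot be
switched, but they contribute nothing to $A_{av}-A_{bv}$ in the first place.
\end{rmk}

\section{The trace argument}\label{sec:trace}

\subsection{Subgraph probabilities}
The following estimate is standard (compare \cite{McKay}), and we include its proof.

\begin{lemma}\label{lem:subgraph}
If $F$ is a set of at most $n/8$ edges of the complete graph $K_n$, then
\[
  \P[F\subseteq G]\le(8d/n)^{\abs{F}}.
\]
\end{lemma}

\begin{proof}
We may assume $d<n/8$. By induction, it is enough to show that
\begin{equation}\label{eq:oneedge}
  \P[F\cup\{uv\}\subseteq G]\le\frac{4d}{n}\,\P[F\subseteq G]
\end{equation}
whenever $\abs{F}\le n/8$ and $uv\notin F$. In a $d$-regular graph containing
$F\cup\{uv\}$, choose an oriented edge $(x,y)$ outside $F$ such that $x$ is neither
equal nor adjacent to $u$, and $y$ is neither equal nor adjacent to $v$. The number
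of choices is at least
\[
  nd-2\abs{F}-2d(d+1)\ge nd/4.
\]
The vertices $u,v,x,y$ are distinct, and replacing $uv,xy$ by $ux,vy$ gives a simple
$d$-regular graph containing $F$. Any given graph arises in at most $d^2$ ways,
since $x$ and $y$ are among its neighbors of $u$ and $v$, respectively, and they
determine the original graph. Double counting gives \eqref{eq:oneedge}.
\end{proof}

\subsection{Even walks}
For a closed walk $\gamma=(v_0,v_1,\ldots,v_{2k}=v_0)$ in $K_n$, let $H=H(\gamma)$
be the graph formed by the edges it uses. Call $\gamma$ \emph{admissible} if it uses
each edge an even number of times and $H$ has maximum degree at most $d$. In that
case $H$ is connected and has at most $k$ edges, hence at most $k+1$ vertices.
Expanding the trace and averaging over the signs gives
\begin{equation}\label{eq:expand}
  \E\tr B^{2k}=\sum_{\gamma\text{ admissible}}\P[H(\gamma)\subseteq G].
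\end{equation}

Each edge of $H$ either lies on a cycle of $H$ or is a \emph{bridge}, whose removal
splits $H$ into two components. A step across a bridge is \emph{outward} if it
leaves the component of $v_0$ and \emph{inward} otherwise. The crossings of a given
bridge alternate between outward and inward, and the first is an outward step to an
unvisited vertex. So each step of $\gamma$ has exactly one of the six types below.
The last column is explained in Lemma~\ref{lem:count}.

\begin{center}
\medskip
\begin{tabular}{cllc}
\hline
Type & Edge & Step & Choices\\
\hline
1 & bridge & first use of the edge & $n$\\
2 & bridge & later use, outward & $d$\\
3 & bridge & later use, inward & $1$\\
4 & on a cycle & first use of the edge, to an unvisited vertex & $n$\\
5 & on a cycle & first use of the edge, to a visited vertex & $k$\\
6 & on a cycle & later use & $2t$\\
\hline
\end{tabular}
\medskip
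\end{center}

The \emph{word} of $\gamma$ is the sequence in $\{1,\ldots,6\}^{2k}$ of the types of
its steps. Write $s_j$ for the number of steps of type $j$, and put $t=s_5$. Then
$H$ has $1+s_1+s_4$ vertices and $s_1+s_4+t$ edges. Bridges are crossed equally
often in the two directions, so $s_1+s_2=s_3$. Every edge is used at least twice, so
$s_4+t\le s_6$. As there are $2k$ steps in all,
\begin{equation}\label{eq:half}
  s_1+s_2+s_4+t\le k.
\end{equation}

\begin{lemma}\label{lem:count}
At most $n^{1+s_1+s_4}\,d^{s_2}\,k^t\,(2t)^{s_6}$ admissible walks have a given
word, where $0^0=1$.
\end{lemma}

\begin{proof}
There are $n$ choices for $v_0$. We claim that, given the word and the initial
segment $v_0,\ldots,v_{i-1}$ of an admissible walk with that word, the table bounds
the number of possibilities for $v_i$.

For types 1 and 4 this is trivial. For type 5, the vertex $v_i$ is one of at most
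$k$ visited vertices other than $v_{i-1}$. For type 2, the step follows one of the
at most $d$ edges at $v_{i-1}$ that have already been used. For type 3, the step
crosses a bridge whose endpoint on the side away from $v_0$ is $v_{i-1}$. The walk
must have first reached $v_{i-1}$ along that bridge, so $v_i$ is determined.

For type 6, the step follows an edge at $v_{i-1}$ that was used earlier by a step of
type 4 or 5. The set of such edges is determined by the word and the initial
segment, and all of them lie on cycles of $H$. Now $H$ consists of a spanning tree
and $t$ further edges, each of which closes one cycle with the tree. Every edge of
$H$ that is not a bridge lies on one of these $t$ cycles, and each cycle has at most
two edges at $v_{i-1}$. This leaves at most $2t$ possibilities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Since $k\le n/8$, Lemma~\ref{lem:subgraph} applies to every term of
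\eqref{eq:expand}. By Lemma~\ref{lem:count} and \eqref{eq:half}, the walks with a
given word contribute at most
\begin{align*}
  n^{1+s_1+s_4}\,d^{s_2}\,k^t\,(2t)^{s_6}\Bigl(\frac{8d}{n}\Bigr)^{s_1+s_4+t}
  &=n\,(8d)^{s_1+s_4+t}\,d^{s_2}\Bigl(\frac kn\Bigr)^t(2t)^{s_6}\\
  &\le n\,(8d)^k\,n^{-t/4}\,(1+2t)^{2k},
\end{align*}
where we also used $k\le n^{3/4}$. Let $L=16k/\log n$. Then $L\ge1$, so
$1+2t\le Le^{2t/L}$, and hence $(1+2t)^{2k}\le L^{2k}n^{t/4}$. Each word therefore
contributes at most $n(8d)^kL^{2k}$. Summing over the $6^{2k}$ words,
\[
  \E\tr B^{2k}\le n\bigl(6L\sqrt{8d}\,\bigr)^{2k}
  \le n\biggl(\frac{272\,k\sqrt d}{\log n}\biggr)^{2k}.\qedhere
\]
\end{proof}

\end{document}
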